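# Full reflection at regular cardinals from ideals in the ground model

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Full Reflection says that a stationary set reflects almost everywhere in each stationary set of regular cardinals of higher order. Jech and Shelah [7] proved that this axiom, combined with an $n$-Mahlo cardinal, has the consistency strength of a $\Pi^1_n$-indescribable cardinal. They formulated the corresponding result for all levels up to the greatly Mahlo cardinals. We give a simpler proof of their theorem, in which one forcing argument covers every level, finite or transfinite.

## 1. Results

Magidor [9] matched a strong form of stationary reflection at $\omega_2$ with weak compactness. The theorem of [7] carries this correspondence up the Mahlo hierarchy. We begin with the definitions.

Let $\kappa$ be regular and uncountable. "Almost all" means outside a nonstationary set, and "$I$-almost all" means outside a member of the ideal $I$. Normal ideals contain the nonstationary sets and may be improper. The *trace* $Tr(S)$ of $S\subseteq\kappa$ consists of the $\alpha<\kappa$ of uncountable cofinality in which $S\cap\alpha$ is stationary. For stationary $S$ and $T$, write $S<T$ if almost all of $T$ lies in $Tr(S)$. This relation is well founded [6], and $o(S)$ denotes the rank of $S$.

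**Axiom of Full Reflection for $\kappa$.** *If $S,T\subseteq\kappa$ are stationary, $T$ consists of regular cardinals, and $o(S)<o(T)$, then $S<T$.*

The axiom is vacuous unless $\kappa$ is weakly inaccessible, which we now assume.

For $x\in H(\kappa^+)$, choose a continuous increasing chain $\langle N_\alpha:\alpha<\kappa\rangle$ of elementary submodels of $H(\kappa^+)$ of size $<\kappa$, with $x,\kappa\in N_0$ and $\alpha\subseteq N_\alpha$. The *restriction* $x|\alpha$ is the image of $x$ under the transitive collapse of $N_\alpha$. It depends only on the intersection of $N_\alpha$ with the transitive closure of $\{x\}$. So any two chains give the same value for almost all $\alpha$, even if one of them is formed in an inner model. We use the following standard facts freely.

- For $\nu<\kappa^+$, the map $\alpha\mapsto\nu|\alpha$ is the $\nu$th canonical function. For inaccessible $\kappa$ and $X\subseteq V_\kappa$, we have $X|\alpha=X\cap V_\alpha$ almost everywhere. Absolute operations commute with restriction almost everywhere.
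- (*Transitivity.*) For almost all regular $\gamma$, we have $(x|\gamma)|\alpha=x|\alpha$ for almost all $\alpha<\gamma$.
- (*Normality.*) Suppose $I$ is a normal ideal and, for each $y\in x$, a property $P(\alpha,y|\alpha)$ holds for $I$-almost all $\alpha$. Then $I$-almost every $\alpha$ satisfies $P(\alpha,z)$ for all $z\in x|\alpha$.

Let $Reg$ be the set of weakly inaccessible cardinals below $\kappa$, and $Sing$ the set of singular ordinals below $\kappa$. Put $M_0=Reg$ and $M_{\nu+1}=Tr(M_\nu)$, and take diagonal intersections at limit $\nu<\kappa^+$. Let $E_\nu=M_\nu-M_{\nu+1}$, $M_{-1}=\kappa$ and $E_{-1}=Sing$. Let $m(\kappa)$ be the least $\nu$ such that $E_\nu$ is nonstationary, or $\kappa^+$ if there is none. We call $\kappa$ *$\eta$-Mahlo* if $m(\kappa)\ge\eta$.

The basic theory of these sets [2], [6] gives the following for $0\le\nu<\kappa^+$. The set $M_\nu$ is stationary iff $\nu<m(\kappa)$. It equals $\{\gamma\in Reg:m(\gamma)\ge\nu|\gamma\}$ almost everywhere. A stationary $S$ has $o(S)\ge\kappa+\nu$ iff almost all of $S$ lies in $M_\nu$.

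**Lemma 1.1.** *Full Reflection for $\kappa$ implies*

$(*)$ *for $-1\le\mu<\kappa^+$, each stationary $S\subseteq E_\mu$ reflects at almost every point of $M_{\mu+1}$.*

*The converse holds if every stationary set has stationary intersection with some $E_\mu$.*

*Proof.* If $S\subseteq E_\mu$ and $M_{\mu+1}$ are stationary, then $o(S)<o(M_{\mu+1})$. This gives $(*)$. Conversely, let $S,T$ be as in the axiom, and let $\mu$ be least with $S\cap E_\mu$ stationary. By normality almost all of $S$ lies in $M_\mu$. Hence almost all of $T$ lies in $M_{\mu+1}$, and $(*)$ applies to $S\cap E_\mu$. ∎

Now let $\kappa$ be inaccessible. Formulas are interpreted in $V_\kappa$ and may have subsets of $V_\kappa$ as parameters. They are classified as in [7]:

- a $\Pi^1_0$ formula is first order;
- a $\Pi^1_{\eta+1}$ formula is $\forall X\neg\varphi$, where $\varphi$ is $\Pi^1_\eta$;
- for limit $\eta<\kappa^+$, a $\Pi^1_\eta$ formula is $\bigvee_{\nu<\eta}\varphi_\nu$, where $\varphi_\nu$ is $\Pi^1_\nu$.

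Each class is closed under conjunction and disjunction with first order formulas, which can be moved inside. A formula $\varphi$ belongs to $H(\kappa^+)$, and $\varphi|\alpha$ is a formula for $V_\alpha$. Its parameters are cut down to $V_\alpha$, and its disjunctions are shortened by the canonical functions, as prescribed in [7].

We call $\kappa$ *$\Pi^1_\eta$-indescribable* if, for every true $\Pi^1_\eta$ sentence $\varphi$, the sentence $\varphi|\alpha$ is true for stationarily many $\alpha$. For finite $\eta$ this is the usual notion, since a club can be added as a parameter. *$\Pi^1_{\kappa^+}$-indescribable* means $\Pi^1_\eta$-indescribable for all $\eta<\kappa^+$.

**Theorem A** (Jech–Shelah). *Assume Full Reflection for all regular $\lambda\le\kappa$, and let $\eta\le(\kappa^+)^L$. If $\kappa$ is $\eta$-Mahlo, then $\kappa$ is $\Pi^1_\eta$-indescribable in $L$.*

**Theorem B** (Jech–Shelah). *Assume $V=L$. There is a class generic extension $V[G]$, satisfying GCH and having the same cardinals and cofinalities, such that:*

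*(a) for all $\kappa$ and $\eta\le\kappa^+$, if $\kappa$ is $\Pi^1_\eta$-indescribable in $V$, then $\kappa$ is $\eta$-Mahlo in $V[G]$;*

*(b) in $V[G]$, Full Reflection holds for every regular uncountable cardinal.*

Since $\Pi^1_n$-indescribable cardinals remain so in $L$, the equiconsistency follows. Theorem A assumes the axiom below $\kappa$ as well as at $\kappa$, as does the inductive proof in [7]. The closing remark of Section 4 shows that this is necessary.

Our proof of Theorem A is that of [7], shortened and carried out for all $\eta$. The main simplification concerns Theorem B. In [7], the sets to be destroyed are selected by filters that are redefined in each intermediate model of an iteration. Most of the work goes into absoluteness between these models. It is done separately for $n=1$ and $n=2$, with a further modification for larger $n$. Jech and Witzany [8] and Gitik and Witzany [5] treat all levels together, but they start from measurable cardinals and again carry filters through the intermediate models.

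We need no such filters. The clubs we add are aimed at the members of one ground model ideal $I_\kappa$. This suffices because of an extra requirement on conditions: an inaccessible $\gamma$ may enter a club only if that club, and those on which it depends, agree below $\gamma$ with clubs added at stage $\gamma$. The stationarity of an arbitrary set of regular cardinals in the extension can then be read off from $I_\kappa$ (Lemma 4.3).

Several ingredients come from earlier work. Copying an iteration into a universal one by a density argument, and forming a master condition from the copy, are taken from [8] and [5]. Obtaining reflection from a ground model ideal goes back to Mekler and Shelah [10]. The ideals of Section 3 are a diagonal form of the higher stationarity of Bagaria [1] and Cody [3]. For restrictions of transfinite formulas see [3], and for a related definition by games see [11].

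## 2. Proof of Theorem A

In this section sentences and their restrictions are taken in $L$, and truth means truth in $L$. The sets $M_\nu$ and $E_\nu$ and the words "almost all" refer to $V$. Put $K_\eta=M_\eta$ for limit $\eta$, and $K_\eta=M_{\eta-1}$ if $\eta$ is zero or a successor. These sets decrease modulo nonstationary sets.

**Lemma 2.1.** *If $\eta<(\kappa^+)^L$ and $\varphi$ is a $\Pi^1_\eta$ sentence, then $\varphi|\alpha$ has the same truth value as $\varphi$ for almost all $\alpha\in K_\eta$.*

The theorem follows. Suppose $m(\kappa)\ge\eta$. If $\eta$ is not a limit, then $K_\eta$ is stationary. If $\eta<(\kappa^+)^L$ is a limit, then a true $\Pi^1_\eta$ sentence has a true disjunct $\varphi_\nu$, and $K_\nu$ is stationary. The case $\eta=(\kappa^+)^L$ follows from the others.

*Proof.* We use induction on $\kappa$, and for fixed $\kappa$ on $\eta$. The case $\eta=0$ is elementarity, and the limit case follows by normality.

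Let $\eta=\nu+1$ and $\varphi=\forall X\neg\psi(X)$. If $\varphi$ is false, apply the induction hypothesis to a true instance of $\psi$. If $\nu$ is a limit and $\psi=\bigvee_{\mu<\nu}\psi_\mu$, then $\varphi$ is the conjunction of the sentences $\forall X\neg\psi_\mu$, and normality applies again.

So assume that $\varphi$ is true and $\nu=\mu+1$, where $\mu\ge-1$. Suppose toward a contradiction that
$$T=\{\lambda\in M_\nu:\varphi|\lambda\text{ is false}\}$$
is stationary.

Call $Z\subseteq\alpha^2$ a *code* for $X$ if $(\alpha,Z)$ is isomorphic to a transitive model of $\mathrm{ZFC}^-+V=L$ by a map sending $0$ to $X$. For cardinals $\alpha$ with $\varphi|\alpha$ false, let $X_\alpha\subseteq L_\alpha$ be $<_L$-least such that $(\psi|\alpha)(X_\alpha)$ is true, and let $Z_\alpha$ be its $<_L$-least code. For other $\alpha$ put $Z_\alpha=\emptyset$. Almost every $\lambda\in T$ satisfies
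$$Z_\alpha=Z_\lambda\cap\alpha^2\quad\text{for almost all }\alpha\in E_\mu\cap\lambda.\tag{†}$$
To see this, apply the induction hypothesis at $\lambda$ to the sentences $(\psi|\lambda)(X)$ for $X\le_L X_\lambda$, of which there are at most $\lambda$. By normality, transitivity and the absoluteness of $<_L$, we get $X_\alpha=X_\lambda|\alpha$ for almost all $\alpha\in E_\mu\cap\lambda$. Taking the least code is an absolute operation, so (†) follows.

The set $E_\mu$ is stationary. For each $s\in\kappa^2$, choose a stationary $S_s\subseteq E_\mu$ on which the truth value of "$s\in Z_\alpha$" is constant. Let $Z$ be the set of $s$ for which this value is "true". By $(*)$, almost every $\lambda\in T$ is a reflection point of all the $S_s$ with $s\in\lambda^2$. By (†), almost every $\lambda\in T$ therefore satisfies $Z\cap\lambda^2=Z_\lambda$.

It follows that $(\kappa,Z)$ is well founded and has some $(\lambda,Z_\lambda)$ as an elementary submodel. So $Z$ is a code for a set $X\in L$. Decoding is absolute, so $X|\lambda=X_\lambda$ for almost all $\lambda\in T$, and $X\subseteq L_\kappa$. Since $\varphi$ is true, $\psi(X)$ is false. By the induction hypothesis, $(\psi|\lambda)(X_\lambda)$ is false for almost all $\lambda\in T$, a contradiction. ∎

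## 3. Proof of Theorem B: the ideals

From now on $V=L$. This section involves no forcing. We define ideals $J^\kappa_\nu$ by recursion on inaccessible $\kappa$, and for fixed $\kappa$ on $\nu<\kappa^+$. The superscript $\kappa$ is usually omitted.

**Definition 3.1.** A *claim* at $\kappa$ is either a $\Pi^1_1$ sentence, which has *level* $0$, or a pair $(B,\mu)$ with $B\subseteq\kappa$ and $\mu<\kappa^+$, which has level $\mu+1$. The pair is *true* if $B\notin J_\mu$.

A *$\nu$-list* is a set $w$ of at most $\kappa$ claims of level $\le\nu$. It is true if all its members are true. Put
$$[w]=\{\gamma\in Reg:\ w|\gamma\text{ is a true list at }\gamma\}.$$
A set $A\subseteq\kappa$ belongs to $J_\nu$ if $A\cap[w]$ is nonstationary for some true $\nu$-list $w$.

A union of $\kappa$ true $\nu$-lists $w_i$ is a true $\nu$-list $w$, and almost all of $[w]$ lies in the diagonal intersection of the $[w_i]$. So $J_\nu$ is a normal ideal. It contains $\kappa-Reg$ and increases with $\nu$. Let $\rho(\kappa)$ be the least $\nu$ with $\kappa\in J_\nu$, or $\kappa^+$ if there is none.

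**Lemma 3.2.** *If $\eta\le\kappa^+$ and $\kappa$ is $\Pi^1_\eta$-indescribable, then $\rho(\kappa)\ge\eta$.*

*Proof.* At limit $\eta$, indescribability passes to all lower levels, by padding with false disjuncts. So it suffices to show that if $\kappa$ is $\Pi^1_{\nu+1}$-indescribable, then $[w]$ is stationary for every true $\nu$-list $w$. We express the truth of $w$ by a $\Pi^1_{\nu+1}$ sentence.

Identify lists with subsets of $V_\kappa$ that code them. Name the ordinals $\mu\le\nu$ by initial segments of one well-ordering of $\kappa$. Recall that a relation which is $\Sigma_1$ over $H(\kappa^+)$ in the parameter $V_\kappa$ is $\Sigma^1_1$ in the codes, uniformly in $\kappa$. The truth of a list at $\gamma<\kappa$ is computed inside $V_\kappa$. Thus, reading $X$ as a pair $(X_0,X_1)$, there are first order formulas $\theta$ and $\sigma_\mu$ such that:

- $\exists X\,\theta(W,X)$ says that the list $W$ contains a false sentence;
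- $\exists X_1\,\sigma_\mu(W,X)$ says that $W$ contains a pair $(B,\xi)$ such that $\xi\le\mu$, $X_0$ is a $\xi$-list, and $B\cap[X_0]$ is nonstationary.

Let $\theta$ also hold whenever $X$ maps an ordinal cofinally into the ordinals of the model. This changes nothing at inaccessible cardinals. Define $\Pi^1_\mu$ formulas $\Psi_\mu(W,X)$ by
$$\Psi_0=\theta,\qquad \Psi_{\mu+1}=\theta\vee\big(\sigma_\mu\wedge\forall Y\neg\Psi_\mu(X_0,Y)\big),\qquad \Psi_\mu=\bigvee_{\xi<\mu}\Psi_\xi\quad(\mu\text{ limit}).$$

By induction, $\exists X\,\Psi_\mu(W,X)$ holds iff $W$ contains a false claim of level $\le\mu$. Indeed, at a successor step $\forall Y\neg\Psi_\mu(X_0,Y)$ says that the $\mu$-list $X_0$ is true, and we recover the definition of $B\in J_\xi$. At a limit step, note that no claim has limit level.

So $\varphi=\forall X\neg\Psi_\nu(w,X)$ is a true $\Pi^1_{\nu+1}$ sentence. The construction is the same at every inaccessible cardinal. Hence, for almost all $\gamma\in Reg$, the sentence $\varphi|\gamma$ says that $w|\gamma$ is true. At singular ordinals the restriction is false, by the extra clause in $\theta$. Indescribability now shows that $[w]$ is stationary. ∎

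Put
$$F_\nu=\{\gamma\in Reg:\rho(\gamma)=\nu|\gamma\},\qquad I_\kappa=\{A\subseteq\kappa: A\cap F_\nu\in J_\nu\text{ for all }\nu<\kappa^+\}.$$
Then $I_\kappa$ is a normal ideal that includes $J_0$. Distinct $F_\nu$ have nonstationary intersection, so a subset of $F_\nu$ belongs to $I_\kappa$ iff it belongs to $J_\nu$.

**Lemma 3.3.**

*(a) If $A\in I_\kappa$, then $A\cap\gamma\in I_\gamma$ for $I_\kappa$-almost all $\gamma$.*

*(b) If $A\subseteq F_\mu$ and $A\notin I_\kappa$, then $\{\gamma\in Reg:\rho(\gamma)>\mu|\gamma\text{ and }A\cap\gamma\in I_\gamma\}\in I_\kappa$.*

*(c) $F_\nu\notin I_\kappa$ iff $\nu<\rho(\kappa)$.*

*Proof.* Given $\mu$ and $w$, transitivity shows that for almost all $\gamma\in Reg$ we have $F_\mu\cap\gamma=F^\gamma_{\mu|\gamma}$ and $[w]\cap\gamma=[w|\gamma]$, modulo nonstationary subsets of $\gamma$.

(a) Fix $\nu$. For $\mu<\nu$, let the $\mu$-list $w$ witness $A\cap F_\mu\in J_\mu$. For almost all $\gamma\in[w]$, the list $w|\gamma$ witnesses $A\cap F^\gamma_{\mu|\gamma}\in J^\gamma_{\mu|\gamma}$. By normality, $J_\nu$-almost every $\gamma$ satisfies $A\cap F^\gamma_\xi\in J^\gamma_\xi$ for all $\xi<\nu|\gamma$. If $\gamma\in F_\nu$, this also holds for the remaining $\xi$, because $J^\gamma_\xi$ is then improper. Thus $\{\gamma\in F_\nu:A\cap\gamma\notin I_\gamma\}\in J_\nu$.

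(b) The $(\mu+1)$-list $w=\{(A,\mu)\}$ is true, and $A\cap\gamma\notin I_\gamma$ for almost all $\gamma\in[w]$. So the set in question belongs to $J_\nu$ for all $\nu>\mu$. For $\nu\le\mu$, its intersection with $F_\nu$ is nonstationary.

(c) If $\nu\ge\rho(\kappa)$, then $J_\nu$ is improper. Let $\nu<\rho(\kappa)$ and let $w$ be a true $\nu$-list. Enlarge $w$ by the true claims $(\kappa,\mu)$ for $\mu<\nu$. Since $[w]$ is stationary, so is $[w]-Tr([w])$: it contains the first point of $[w]$ among the limit points of any club. For almost all $\gamma$ in this set, $w|\gamma$ is true and $[w|\gamma]$ is nonstationary, so $\rho(\gamma)\le\nu|\gamma$. The added claims give $\rho(\gamma)\ge\nu|\gamma$. Hence $F_\nu\cap[w]$ is stationary. ∎

## 4. Proof of Theorem B: the forcing

Through Lemma 4.5 we use only that the $I_\kappa$ are normal ideals that contain $\kappa-Reg$ and satisfy Lemma 3.3(a).

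For inaccessible $\kappa$, call the ordinals in $[\kappa,\kappa^+)$ the *coordinates at $\kappa$*. Attach to each coordinate $\xi$ a set $A_\xi\in I_\kappa$ and a partial function $h_\xi$ from $\kappa$ to $[\kappa,\xi)$. Do this so that every pair $(A,h)$, with $A\in I_\kappa$ and $h$ a partial function from $\kappa$ to $[\kappa,\kappa^+)$, is attached to $\kappa^+$ coordinates.

For $\gamma\le\kappa$, let $a(\xi,\gamma)$ be the least set that contains $\xi$ and includes $h_\tau[\gamma]$ whenever it contains $\tau$. These sets increase continuously with $\gamma$, and have size at most $|\gamma|$ for infinite $\gamma$. Any $\kappa$ coordinates at $\kappa$ lie in a single $a(\xi,\kappa)$.

For inaccessible $\gamma<\kappa$, a *$\gamma$-copy* of $\xi$ is an injection $e\in V$ from $a(\xi,\gamma)$ into the coordinates at $\gamma$ such that
$$A_{e(\tau)}=A_\tau\cap\gamma\quad\text{and}\quad h_{e(\tau)}=e\circ(h_\tau\restriction\gamma)\qquad\text{for all }\tau\in a(\xi,\gamma).$$
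Its range is $a(e(\xi),\gamma)$.

We force with the Easton support iteration that uses, at each inaccessible $\kappa$, the following poset $Q_\kappa$. It adds a club $C_\xi\subseteq\kappa$ for every coordinate $\xi$ at $\kappa$. We write $P_\kappa$ for the iteration below $\kappa$ and $G_\kappa$ for its generic filter.

**Definition 4.1.** In $V[G_\kappa]$, a condition in $Q_\kappa$ is a function $q$ on fewer than $\kappa$ coordinates at $\kappa$, whose values are closed bounded subsets of $\kappa$. For every inaccessible $\gamma\in q(\xi)$ we require:

1. $\gamma\notin A_\xi$;
2. there is a $\gamma$-copy $e$ of $\xi$, called a *witness*, such that $\tau\in\operatorname{dom}q$ and $q(\tau)\cap\gamma=C_{e(\tau)}$ for all $\tau\in a(\xi,\gamma)$.

The order is end-extension at each coordinate.

In clause 2 we have $\gamma\in q(\tau)$ by closure, so a witness survives end-extensions. Consequently, *if at each common coordinate of two conditions one value end-extends the other, then their coordinatewise union is a condition.* The $\Delta$-system lemma gives the $\kappa^+$-chain condition. It also follows that the generic filter consists of the conditions whose values are initial segments of the corresponding $C_\xi$, where $C_\xi$ is the union of its values at $\xi$.

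A large successor ordinal can be added to any value. So $C_\xi$ is a club, and it is disjoint from $A_\xi\cap Reg$. For $\delta<\kappa$, the conditions whose values all reach above $\delta$ form a dense $\delta^+$-closed set. Indeed, a decreasing sequence of length $\le\delta$ is bounded by taking unions and adding suprema, and a new supremum is singular.

The usual analysis of Easton iterations therefore applies (see [4]). For regular $\delta$, the stages up to and including $\delta$ have the $\delta^+$-chain condition, and the later stages have a dense $\delta^+$-closed subset. The extension $V[G]$ satisfies ZFC and GCH and has the same cofinalities as $V$. For inaccessible $\kappa$, the stages above $\kappa$ add no subsets of $\kappa$, we may take $P_\kappa\subseteq V_\kappa$, and each condition of $Q_\kappa$ lies in $V[G_\delta]$ for some $\delta<\kappa$.

Passing to a dense set, we may thus write conditions of $P_{\kappa+1}$ as $(r,q)$. Here $r\in P_\kappa$, and $q\in V$ is a function on fewer than $\kappa$ coordinates whose values are names in $V_\kappa$. For inaccessible $\gamma\le\kappa$, let $R(\xi,\gamma)$ consist of those $(r,q)$ for which $r\in P_\gamma$, the domain of $q$ is a subset of $a(\xi,\gamma)$ of size $<\gamma$, and the names lie in $V_\gamma$. Put $R_\xi=R(\xi,\kappa)$.

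Restricting $q$ to $a(\xi,\kappa)$ defines a projection $p\mapsto p\restriction\xi$ of $P_{\kappa+1}$ onto $R_\xi$. By the chain condition, every subset of $\kappa$ in $V[G]$ has an $R_\xi$-name for some $\xi$. Numbering $a(\xi,\kappa)$ by ordinals below $\kappa$, we may regard $R_\xi$ as a subset of $V_\kappa$. Then $R(\xi,\gamma)=R_\xi\cap V_\gamma$ for almost all $\gamma\in Reg$.

**Lemma 4.2.** *Let $e$ be a $\gamma$-copy of $\xi$.*

*(a) Renaming coordinates by $e$ is an isomorphism of $R(\xi,\gamma)$ onto $R_{e(\xi)}$.*

*(b) If $e$ is a witness for $\gamma\in C_\xi$, this isomorphism maps $G\cap R(\xi,\gamma)$ onto $G\cap R_{e(\xi)}$.*

*(c) If $\gamma\notin A_\tau$ for all $\tau\in a(\xi,\gamma)$, then the function $q_e(\tau)=C_{e(\tau)}\cup\{\gamma\}$ on $a(\xi,\gamma)$ is a condition in $Q_\kappa$.*

*Proof.* Let $\delta<\gamma$ be inaccessible and $\tau\in a(\xi,\gamma)$. Then $\delta\in A_\tau$ iff $\delta\in A_{e(\tau)}$. Also $f\mapsto f\circ e$ is a bijection from the $\delta$-copies of $e(\tau)$ to the $\delta$-copies of $\tau$. So renaming preserves clauses 1 and 2 at $\delta$, in both directions. This proves (a), and it proves (c) below $\gamma$. At $\gamma$, the restrictions of $e$ are witnesses. Part (b) follows from the description of the generic filters by initial segments. ∎

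A *$\xi$-name* is a set $\dot S$ of pairs $(p,\gamma)$, closed under strengthening $p$, in which $\gamma\in Reg$, $p=(r,q)\in R_\xi$ and $r\Vdash\gamma\in q(\xi)$. It names the set of $\gamma$ that are paired with a member of $G$. If $S\subseteq Reg$ has an $R_\xi$-name, then $S\cap C_\xi$ has a $\xi$-name. For $p\in R_\xi$, define in $V$
$$\dot S[p]=\{\gamma:(p',\gamma)\in\dot S\text{ for some }p'\le p\}.$$

**Lemma 4.3.** *A condition $p\in P_{\kappa+1}$ forces the $\xi$-name $\dot S$ to be nonstationary iff $\dot S[p\restriction\xi]\in I_\kappa$.*

*Proof.* The condition $p$ forces $\dot S\subseteq\dot S[p\restriction\xi]$. Every subset of $Reg$ in $I_\kappa$ is disjoint from one of the generic clubs. This proves one direction.

For the other, suppose that $\dot S[p\restriction\xi]\notin I_\kappa$, while $p=(r,q)$ forces $\dot S\cap\dot C=\emptyset$ for a name $\dot C$ of a club. Choose $\zeta$ such that $p\in R_\zeta$, $\dot C$ is an $R_\zeta$-name, and $\xi\in a(\zeta,\kappa)$. There is $\gamma\in\dot S[p\restriction\xi]$ such that, with $a=a(\xi,\gamma)$ and $b=a(\zeta,\gamma)$:

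(i) $p\in R(\zeta,\gamma)$ and $b\cap a(\xi,\kappa)=a$;

(ii) for each $\delta<\gamma$, densely many conditions of $R(\zeta,\gamma)$ force some specific ordinal between $\delta$ and $\gamma$ into $\dot C$;

(iii) $\gamma\notin A_\tau$ and $A_\tau\cap\gamma\in I_\gamma$ for all $\tau\in b$.

Indeed, (i) and (ii) hold for almost all $\gamma\in Reg$. Clause (iii) holds for $I_\kappa$-almost all $\gamma$, by normality and Lemma 3.3(a).

Take $(r',q')\le p\restriction\xi$ paired with $\gamma$ in $\dot S$, and take a generic $G_\kappa$ containing $r'$. Work in $V[G_\kappa]$, and let $e$ be a witness for $\gamma\in q'(\xi)$. Since $q'$ extends $q\restriction a$, the renamed condition $e(q\restriction a)$ belongs to the generic filter on $Q_\gamma$.

We claim that $e$ extends to a $\gamma$-copy $f$ of $\zeta$ such that $f(q)$ also belongs to that filter. This is a density argument over $V[G_\gamma]$. Let $t\le e(q\restriction a)$ in $Q_\gamma$. By recursion on $\tau\in b-a$, choose $f(\tau)$ to be an unused coordinate at $\gamma$, above the domain of $t$, to which the pair
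$$\big(A_\tau\cap\gamma,\ f\circ(h_\tau\restriction\gamma)\big)$$
is attached. This is possible by (iii), since $h_\tau$ takes values below $\tau$. Only a bound for the domain of $t$ is needed, so the recursion can be done in $V$. By Lemma 4.2(a), $f(q)$ is a condition. Its common coordinates with $t$ lie in $e[a]$, so it is compatible with $t$. This proves the claim.

By (iii) and Lemma 4.2(c), $q_f$ is a condition, and by the claim it extends $q$. By (i), the common coordinates of $q_f$ and $q'$ lie in $a$, and there $q'$ end-extends $q_f$. So we can extend $G_\kappa$ to a generic $G$ whose stage $\kappa$ contains both. Then $p\in G$, and $\gamma$ belongs to the set named by $\dot S$. By Lemma 4.2(b), $G\cap R(\zeta,\gamma)$ is generic for $R(\zeta,\gamma)$. By (ii), $\gamma$ is a limit point of the club named by $\dot C$, and so belongs to it. This is a contradiction. ∎

**Corollary 4.4.** *A set $A\subseteq Reg$ of $V$ is stationary in $V[G]$ iff $A\notin I_\kappa$.*

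*Proof.* Take $\xi$ with $A_\xi=h_\xi=\emptyset$, and let $\dot S$ be the largest $\xi$-name whose ordinals lie in $A$. It names $A\cap C_\xi$. Let $p=(r,q)\in R_\xi$. Every sufficiently large $\gamma\in A$ has $p\in R(\xi,\gamma)$. Extend $r$ by putting $q(\xi)$ on a coordinate $\tau$ at $\gamma$ with $A_\tau=h_\tau=\emptyset$, and then extend $q(\xi)$ to $C_\tau\cup\{\gamma\}$. This shows that $\dot S[p]$ differs from $A$ by a bounded set. Apply Lemma 4.3. ∎

**Lemma 4.5.** *Let $E,M\subseteq Reg$ belong to $V$. Suppose that $\{\lambda\in M:A\cap\lambda\in I_\lambda\}\in I_\kappa$ whenever $A\subseteq E$ is in $V$ and $A\notin I_\kappa$. Then in $V[G]$ every stationary $S\subseteq E$ reflects at almost every point of $M$.*

*Proof.* We may assume that $S$ has a $\xi$-name $\dot S$ whose ordinals lie in $E$. By Lemma 4.3, $\dot S[p]\notin I_\kappa$ for every $p\in G\cap R_\xi$. Apply the hypothesis and Corollary 4.4 to these sets, and take a diagonal intersection in $V[G]$. We find that almost every $\lambda\in M$ satisfies
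$$\dot S[p]\cap\lambda\notin I_\lambda\qquad\text{for all }p\in G\cap R(\xi,\lambda).$$
Almost every such $\lambda$ also lies in $C_\xi$, say with witness $e$, and $V_\lambda$ is elementary in $V_\kappa$ with respect to the ordered set $R_\xi$ and the predicates $\dot S$ and $G\cap R_\xi$.

By Lemma 4.2, $e$ turns $\dot S\cap V_\lambda$ into an $e(\xi)$-name $\dot T$ for $S\cap\lambda$. By elementarity, $\dot T[e(p)]=\dot S[p]\cap\lambda$ for $p\in R(\xi,\lambda)$. So, by Lemma 4.3 at $\lambda$, no condition in $G$ forces $\dot T$ to be nonstationary. ∎

**Lemma 4.6.** *If $J_0\subseteq I_\kappa$, then in $V[G]$ every stationary $S\subseteq Sing$ reflects at almost every point of $Reg$.*

*Proof.* We first check that, for any coordinate $\tau$ at an inaccessible $\lambda$, a stationary set $T\subseteq Sing\cap\lambda$ of $V[G\cap R_\tau]$ remains stationary in $V[G]$. By Fodor's lemma we may assume that all points of $T$ have the same cofinality $\delta$. The rest of $P_{\lambda+1}$ consists of the $q\in Q_\lambda$ whose values on $a(\tau,\lambda)$ are initial segments of the generic clubs. It has a dense $\delta^+$-closed subset, as $Q_\lambda$ does.

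Let a condition and a name for a club be given. Since $\lambda$ is inaccessible, they belong to an elementary submodel $N$ of a large $H(\chi)$ that is closed under sequences of length $<\delta$ and has $N\cap\lambda=\alpha\in T$. Build a decreasing $\delta$-sequence of conditions from $N$, in the closed dense set, forcing ordinals cofinal in $\alpha$ into the club. A lower bound forces $\alpha$ into the club. So $T$ remains stationary.

Now let $\dot S\subseteq R_\xi\times\kappa$ name $S$, and let $p\in G\cap R_\xi$ force in $R_\xi$ that $\dot S$ is stationary. This is a $\Pi^1_1$ statement about $R_\xi$, $\dot S$ and $p$, true in $V$. The set of $\lambda\in Reg$ where it fails to reflect belongs to $J_0$, so it is nonstationary in $V[G]$.

Thus, for almost all $\lambda\in Reg$, the condition $p$ forces in $R(\xi,\lambda)$ that $\dot S\cap V_\lambda$ is stationary. Moreover, this name evaluates to $S\cap\lambda$, and $\lambda\in C_\xi$ with some witness $e$. By Lemma 4.2, $S\cap\lambda$ is stationary in $V[G\cap R_{e(\xi)}]$. By the first part of the proof, it is stationary in $V[G]$. ∎

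*Proof of Theorem B.* We show by induction that $m(\kappa)$, computed in $V[G]$, equals $\rho(\kappa)$. If this holds below $\kappa$, then $E_\nu=F_\nu$ almost everywhere. By Corollary 4.4 and Lemma 3.3(c), this set is stationary iff $\nu<\rho(\kappa)$. This completes the induction, and (a) follows from Lemma 3.2.

Statement $(*)$ holds for $\mu=-1$ by Lemma 4.6. For $\mu\ge0$ it holds by Lemmas 3.3(b) and 4.5, with $E=F_\mu$ and $M=\{\gamma\in Reg:\rho(\gamma)>\mu|\gamma\}$.

Finally, suppose that $p$ forces a $\xi$-name $\dot S$ to have nonstationary intersection with every $F_\nu$. Lemma 4.3, applied to the part of $\dot S$ with ordinals in $F_\nu$, gives $\dot S[p\restriction\xi]\cap F_\nu\in J_\nu$ for every $\nu$. So $\dot S[p\restriction\xi]\in I_\kappa$, and $p$ forces $\dot S$ to be nonstationary. Hence every stationary set meets some $E_\mu$, $\mu\ge-1$, in a stationary set. Lemma 1.1 now gives (b). ∎

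**Remark.** This remark is not needed for the proofs. It shows that Theorem A fails if the axiom is assumed at $\kappa$ alone.

In $L$, let $\kappa$ be the least weakly compact cardinal, and let $J=J_0^\kappa$ be its weakly compact ideal. We use the weakly compact diamond, which holds in $L$ (see [12]): there are sets $D_\lambda\subseteq\lambda$ such that $\{\lambda:D\cap\lambda=D_\lambda\}\notin J$ for every $D\subseteq\kappa$. Split $Reg$ recursively into $X$ and $Y$, putting $\lambda$ into $Y$ iff $D_\lambda$ is a stationary subset of $\lambda$ included in $X$. Then $X\notin J$, as we see by taking $D=\emptyset$.

For $\lambda\in X$, let $I_\lambda$ be improper. For $\lambda\in Y$, let $I_\lambda$ consist of the sets whose intersection with $D_\lambda$ is nonstationary. Let $I_\kappa$ be the normal ideal generated by $J$ and the sets
$$B_A=\{\lambda\in Y:\text{exactly one of }A\in J,\ A\cap\lambda\in I_\lambda\text{ holds}\}\qquad(A\subseteq X).$$
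It agrees with $J$ on subsets of $X$. So Lemma 3.3(a) holds for these ideals, and so does the hypothesis of Lemma 4.5 for $E=X$ and $M=Y$.

Moreover $Y\notin I_\kappa$. Given $A_i\subseteq X$ for $i<\kappa$, let $D$ be $X$ minus the diagonal union of those $A_i$ that belong to $J$. Then $D$ is stationary, and $A_i\in J$ iff $A_i\cap D$ is nonstationary. For $J$-almost all $\lambda$, the set $D\cap\lambda$ is stationary, and for each $i<\lambda$ the set $A_i\cap D\cap\lambda$ is stationary iff $A_i\cap D$ is. If also $D_\lambda=D\cap\lambda$, then $\lambda\in Y-\bigcup_{i<\lambda}B_{A_i}$.

Force with these ideals up to and including stage $\kappa$. By Corollary 4.4, $E_0=X$ and $E_1=Y$, and both sets are stationary. Lemmas 4.5, 4.6 and 1.1 give Full Reflection for $\kappa$. Thus $\kappa$ is 2-Mahlo and satisfies the axiom, although it is not $\Pi^1_2$-indescribable in $L$.
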